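\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mytheor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{deff}{Definition}[section]
\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{quest}{Question}[section]
\newtheorem{exampl}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\meas}{\mathcal{M}}
\DeclareMathOperator{\pord}{pOrd}
\DeclareMathOperator{\ord}{tOrd}

\begin{document}

\title{The invariant random order extension property fails maximally on non-amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alpeev showed that every countable non-amenable group carries an invariant random partial order with no invariant extension to a random total order. We prove the optimal quantitative form of this theorem. The partial order can be chosen so that the best probability with which an invariant random total order can be guaranteed to respect each relation is $1/2$, and for chains of $k$ elements it is $1/k!$. These values are attained by ignoring the partial order altogether. We also answer Alpeev's question on epimorphisms, find non-extendable deterministic orders on groups without non-abelian free subgroups, and treat all nonsingular equivalence relations.
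\end{abstract}

\section{Introduction}

All orders in this paper are strict. For a countable set $M$, let $\pord(M)$ be the compact metrizable space of partial orders on $M$, and let $\ord(M)$ be its closed subspace of total orders. A map $f$ with values in $M$ pulls an order $\prec$ back to the order $f^*{\prec}$, in which $x$ precedes $y$ iff $f(x)\prec f(y)$. An \emph{embedding} of partially ordered sets is an injective map that pulls one order back to the other. We write $\meas(X)$ for the set of Borel probability measures on $X$.

If a countable group $G$ acts on $M$, then it acts on orders: $x\,(g{\prec})\,y$ iff $g^{-1}x\prec g^{-1}y$. An \emph{invariant random order} (IRO) on $M$ is a $G$-invariant element of $\meas(\pord(M))$. It is \emph{total} if it is concentrated on $\ord(M)$. For $M=G$ we always use left translations; inversion converts our statements to the right-invariant convention.

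\begin{exampl}
Give the points of $M$ independent uniform labels in $[0,1]$, and sort the points by their labels. The result is a total IRO, the \emph{uniform order}. It arranges any $k$ given points in a given way with probability $1/k!$.
\end{exampl}

\begin{deff}
A \emph{coupling} of an IRO $\nu$ on $M$ is a $G$-invariant measure $\lambda\in\meas(\pord(M)\times\ord(M))$ with first marginal $\nu$. It is an \emph{extension} of $\nu$ if $\prec$ contains $\sqsubset$ for $\lambda$-almost every pair $(\sqsubset,\prec)$. The group $G$ has the \emph{IRO-extension property} if every IRO on $G$ has an extension.
\end{deff}

The positive result on extensions goes back to Stepin.

\begin{theor}[see \cite{AMR21}, Lemma 2.1]\label{thm: amenable}
Countable amenable groups have the IRO-extension property.
\end{theor}

Glasner, Lin and Meyerovitch \cite{GLM24} found the first IRO without an extension, a deterministic order on $\mathrm{SL}_3(\Z)$. Alpeev transferred their example to free groups and then, through the Gaboriau--Lyons theorem \cite{GL09}, proved the converse of Theorem \ref{thm: amenable}.

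\begin{theor}[Alpeev \cite{A22}]\label{thm: alpeev}
Every countable non-amenable group has an IRO with no extension.
\end{theor}

Wolman \cite{Wo25} later studied this kind of transfer for general expansion problems. These results leave open how much of a partial order can be respected invariantly. We measure this as follows.

\begin{deff}
Let $k\ge 2$. The \emph{extension rate} $r_k(\nu)$ is the largest $t\in[0,1]$ for which some coupling $\lambda$ of $\nu$ satisfies
\begin{equation}\label{eq: rate}
\lambda(x_1\prec\dots\prec x_k\mid{\sqsubset})\ge t\quad\text{a.s. on the event }\{x_1\sqsubset\dots\sqsubset x_k\},
\end{equation}
for all $x_1,\dots,x_k\in M$. The conditioning is on the whole partial order.
\end{deff}

The largest $t$ exists by Lemma \ref{lem: closed}. Hence $\nu$ has an extension iff $r_2(\nu)=1$, and Theorem \ref{thm: alpeev} says that $r_2(\nu)<1$ for some $\nu$. On the other hand, an independent uniform order shows that always $r_k(\nu)\ge 1/k!$. Our main theorem says that this trivial bound is attained on every non-amenable group.

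\begin{mytheor}\label{thm: main}
Every countable non-amenable group $G$ has an IRO $\nu$, which is a factor of the Bernoulli action on $[0,1]^G$, such that
\[
r_k(\nu)=1/k!\qquad\text{for all }k\ge 2.
\]
Moreover, for every finite partially ordered set $Q$ and every $\varepsilon>0$ there is a Borel map $\omega\mapsto\tau_\omega$ from $\pord(G)$ to $\meas(G^Q)$ with the following properties.
\begin{enumerate}
\item For $\nu$-a.e.\ $\omega$, the measure $\tau_\omega$ is concentrated on embeddings of $Q$ into $(G,\omega)$.
\item Let $\lambda$ be any coupling of $\nu$. Draw $(\omega,\prec)$ from $\lambda$, and then $f$ from $\tau_\omega$. The law of $f^*{\prec}$ is within $\varepsilon$ in total variation of the uniform measure on $\ord(Q)$.
\end{enumerate}
\end{mytheor}

In other words, by looking only at the partial order one can pick a copy of $Q$ that every invariant total order shuffles almost uniformly. Together with Theorem \ref{thm: amenable} this gives a dichotomy.

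\begin{cor}
For a countable group $G$ and $k\ge2$, the minimum of $r_k(\nu)$ over all IROs on $G$ is $1$ if $G$ is amenable, and $1/k!$ otherwise.
\end{cor}

One cannot take $\varepsilon=0$ in Theorem \ref{thm: main}; see Remark \ref{rem: strict}. The statement is analogous to the approximation resistance of ordering problems in complexity theory \cite{GHMRC11}, although we use no result from that area.

As in \cite{A22}, the main theorem is deduced from a deterministic statement about free groups.

\begin{mytheor}\label{thm: free}
Every countable group $G$ containing $F_2$ has a left-invariant partial order $\sqsubset$ with the following property. For every finite partially ordered set $Q$ and every $\varepsilon>0$ there is a finitely supported probability measure $\tau$ on the embeddings $Q\to(G,\sqsubset)$ such that, for every total IRO $\prec$ on $G$ and an independent $f\sim\tau$, the law of $f^*{\prec}$ is within $\varepsilon$ of the uniform measure on $\ord(Q)$.
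\end{mytheor}

We do not use the example on $\mathrm{SL}_3(\Z)$. We start from the universal homogeneous partial order. Kechris and Soki\'c \cite{KS12} showed that its automorphism group is not amenable, and by a theorem of Jahel and Tsankov \cite{JT22} the only random total order invariant under that group is the uniform one. The difficulty is to move this rigidity to a free group acting on the partial order, because the point stabilizers are not amenable and we cannot average over them.

It turns out that a total order does not detect this lack of amenability. For probability measures $\alpha,\beta$ on a countable totally ordered set $(M,\prec)$ put
\[
d_\prec(\alpha,\beta)=\sup\{|\alpha(I)-\beta(I)| : I\text{ is an initial segment of }(M,\prec)\}.
\]

\begin{mytheor}\label{thm: reiter}
Let $G$ be any countable group, and let $p$ be a symmetric probability measure whose support contains $e$ and generates $G$. Put $m_n=\frac1n\sum_{j=0}^{n-1}p^{*j}$. Then for every $g\in G$
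\[
\E\,d_\prec(gm_n,m_n)\longrightarrow 0,
\]
uniformly over all total IROs $\prec$ on $G$. If $p(g)>0$, the expectation is at most $4\bigl(n\min\{p(e),p(g)\}\bigr)^{-1/3}$.
\end{mytheor}

With arbitrary subsets in place of initial segments this would be Reiter's condition for amenability. Convolution powers as a source of almost invariant measures are classical \cite{KV83}, and symmetric random walks were applied to actions on the line in \cite{DKNP13}. Theorem \ref{thm: reiter} lets us average over an arbitrary stabilizer, which gives the following.

\begin{mytheor}\label{thm: lift}
Let a countable group $G$ act transitively on $M$, and let $\pi:G\to M$ be an orbit map. For an IRO $\nu$ on $M$, let $\pi^*\nu$ be the IRO on $G$ obtained by pulling back. Then $r_k(\pi^*\nu)=r_k(\nu)$ for all $k\ge2$. In particular, $\pi^*\nu$ has an extension iff $\nu$ has one.
\end{mytheor}

When $M$ is a quotient group of $G$, this answers Question 1.1 of \cite{A22} affirmatively. Question 1.2 of that paper asks which groups have a \emph{deterministic} left-invariant partial order with no extension. The examples in \cite{GLM24,A22} all contain $F_2$. Non-amenability is not sufficient, since the only left-invariant partial order on a torsion group is the empty one. We do not classify these groups, but we show that $F_2$ is not necessary.

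\begin{mytheor}\label{thm: wreath}
A countable group $H$ is amenable iff every left-invariant partial order on the wreath product $\Z\wr H$ has an extension.
\end{mytheor}

If $H$ is non-amenable and contains no $F_2$, as in \cite{Ol80}, then $\Z\wr H$ contains no $F_2$ either. The form of Theorem \ref{thm: wreath} is modelled on the theorem of Monod and Ozawa on unitarizability \cite{MO10}.

Finally, \cite[Theorem 3]{A22} characterizes amenability of ergodic probability measure preserving (pmp) equivalence relations by the extension property. We obtain the optimal rates and drop both ergodicity and the invariant measure. The definitions are in Section \ref{sec: equiv}.

\begin{mytheor}\label{thm: equiv}
Let $E$ be a nonsingular countable Borel equivalence relation on a standard probability space. If $E$ is amenable, then every IRO on $E$ has an extension. Otherwise there is an IRO $\eta$ on $E$ with $r_k(\eta)=1/k!$ for all $k\ge2$.
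\end{mytheor}

The orders in Theorems \ref{thm: main} and \ref{thm: equiv} use independent randomness, and we have not been able to remove it.

\begin{quest}
Does every essentially free pmp action of a non-amenable group have a factor that is an IRO with no extension?
\end{quest}

Our proof applies whenever the orbits of the action contain those of a free pmp action of $F_2$. Whether this always holds for ergodic actions was asked in \cite{GL09}, and to our knowledge it is open.

\section{Preliminaries}

\begin{lem}\label{lem: closed}
Fix an IRO $\nu$ and $k\ge 2$. The pairs $(\lambda,t)$ such that $\lambda$ has first marginal $\nu$ and satisfies \eqref{eq: rate} form a closed subset of $\meas(\pord(M)\times\ord(M))\times[0,1]$.
\end{lem}

\begin{proof}
Condition \eqref{eq: rate} says that $\lambda(A\times\{x_1\prec\dots\prec x_k\})\ge t\,\nu(A)$ for all clopen sets $A\subset\{x_1\sqsubset\dots\sqsubset x_k\}$. Each of these inequalities is a closed condition.
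\end{proof}

Now let $(M,\prec)$ be a countable totally ordered set. Every non-empty initial segment is an increasing union of segments $\{y:y\preceq c\}$. These segments therefore suffice in the definition of $d_\prec$, and $d_\prec(\alpha,\beta)$ is a Borel function of the order. It depends only on the restriction of the order to the union of the two supports.

\begin{lem}\label{lem: replace}
Let $\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_k\in\meas(M)$, and let $S\subset M^k$ be the set of tuples with $y_1\prec\dots\prec y_k$. Then
\[
|(\alpha_1\otimes\dots\otimes\alpha_k)(S)-(\beta_1\otimes\dots\otimes\beta_k)(S)|\le 2\sum_{i=1}^k d_\prec(\alpha_i,\beta_i).
\]
\end{lem}

\begin{proof}
Replace the measures one at a time. When all coordinates but the $i$-th are fixed, the corresponding section of $S$ is a difference of two nested initial segments.
\end{proof}

\begin{lem}\label{lem: cube}
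Let $\alpha,\beta\in\meas(M)$, and put $A(c)=\alpha\{y\preceq c\}$ and $B(c)=\beta\{y\preceq c\}$. Then
\[
d_\prec(\alpha,\beta)^3\le 8\int (A-B)^2\,d(\alpha+\beta).
\]
\end{lem}

\begin{proof}
Let $I$ be an initial segment with $\delta=\alpha(I)-\beta(I)>0$. The set $J=\{c:A(c)\le\alpha(I)-\delta/2\}$ is an initial segment, so $\alpha(J)\le\alpha(I)-\delta/2$. Hence $\alpha(I\setminus J)\ge\delta/2$. For $c\in I\setminus J$ we have $A(c)-B(c)>\alpha(I)-\delta/2-\beta(I)=\delta/2$. Thus $\int(A-B)^2d\alpha\ge\delta^3/8$. If $\beta(I)>\alpha(I)$, exchange the two measures.
\end{proof}

\begin{rem}\label{rem: strict}
Every IRO on $G$ has a coupling that respects each relation with conditional probability strictly greater than $1/2$. Indeed, fix $g\neq e$ and take independent uniform labels $V_a$, $a\in G$. Mark $a$ if $a\sqsubset ag$ and $V_a>\max\{V_{ag},V_{ag^{-1}}\}$. The pairs $\{a,ag\}$ with $a$ marked are disjoint. Treat each of them as a block in which $a$ comes first, and arrange the blocks and the remaining points in an independent uniform order. A relation $x\sqsubset y$ is then respected with probability at least $1/2$, and more than $1/2$ if $y=xg$. Mix these couplings over all $g\ne e$ with positive weights. So $\varepsilon=0$ is impossible in Theorem \ref{thm: main}, even for a two-element chain.
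\end{rem}

\section{Every group satisfies Reiter's condition on initial segments}

\begin{proof}[Proof of Theorem \ref{thm: reiter}]
Let $\prec$ be a total IRO. Let $X_t=\xi_1\cdots\xi_t$, where the $\xi_i$ have law $p$ and are independent of each other and of $\prec$. Put
\[
\Phi_j(g,c)=p^{*j}\{y: gy\preceq c\}.
\]
Then $\Phi_{j+1}(g,c)=\sum_s p(s)\Phi_j(gs,c)$. For fixed $T$, conditionally on the order, $Z_t=\Phi_{T-t}(X_t,e)$ with $0\le t\le T$ is therefore a martingale with values in $[0,1]$. Hence
\[
\sum_{t=0}^{T-1}\E(Z_{t+1}-Z_t)^2\le1.
\]
Translate the $t$-th increment by $X_t^{-1}$. The translated order has the same law as $\prec$ and is independent of the walk. The point $e$ moves to $X_t^{-1}$, which has law $p^{*t}$ because $p$ is symmetric. It follows that $\E(Z_{t+1}-Z_t)^2=\Delta(t,T-t-1)$, where
\[
\Delta(t,j)=\E\sum_{s,c}p(s)\,p^{*t}(c)\bigl(\Phi_j(s,c)-\Phi_{j+1}(e,c)\bigr)^2.
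\]
Summing over $T=1,\dots,2n-1$ gives $\sum_{0\le t,j<n}\Delta(t,j)\le2n$.

Let $A_g(c)=\frac1n\sum_{j<n}\Phi_j(g,c)$, which is the distribution function of $gm_n$, and let $A'(c)=\frac1n\sum_{j<n}\Phi_{j+1}(e,c)$. By convexity,
\[
\sum_s p(s)\,\E\int(A_s-A')^2\,dm_n\le\frac1{n^2}\sum_{0\le t,j<n}\Delta(t,j)\le\frac2n.
\]
Suppose that $g\ne e$ and $q=\min\{p(e),p(g)\}>0$. Keeping only the terms $s=e$ and $s=g$, we get
\[
\E\int(A_g-A_e)^2\,dm_n\le\frac4{qn}.
\]
The same bound holds for $g^{-1}$, and translating that bound by $g$ gives
\[
\E\int(A_e-A_g)^2\,d(gm_n)\le\frac4{qn}.
\]
By Lemma \ref{lem: cube}, $\E\,d_\prec(gm_n,m_n)^3\le64/(qn)$, which implies the stated estimate.

By invariance and the triangle inequality, $\E\,d_\prec(gm_n,m_n)$ is a subadditive function of $g$. Since the support of $p$ is symmetric and generates $G$, uniform convergence follows for every $g$.
\end{proof}

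Theorem \ref{thm: reiter} already gives an explicit order with $r_2=1/2$. We will not need it later.

\begin{exampl}
Let $P\subset F_2=\langle a,b\rangle$ be the semigroup of reduced words that begin and end with the letter $a$, and put $g\sqsubset h$ iff $g^{-1}h\in P$. We claim that this order has $r_2=1/2$.

Take the lazy simple random walk for $p$, and let $X\sim m_n$ be independent of a total IRO $\prec$. Fix $u,v\in F_2$. The pullback of $\prec$ by $x\mapsto xv$ is also a total IRO. Applying Theorem \ref{thm: reiter} first to this pullback and then to $\prec$, and using invariance and the symmetry of $m_n$, we get
\begin{align*}
\Prb(u\prec Xv)&=\Prb(u\prec uXv)+o(1)=\Prb(X\prec v)+o(1)\\
&=\Prb(vX\prec v)+o(1)=\Prb(X\prec e)+o(1)=\tfrac12+o(1).
\end{align*}
In particular $\Prb(e\prec a^jXa^j)\to1/2$ for every $j\ge1$. But $a^jXa^j\in P$ unless $X$ lies in $\langle a\rangle$, begins with $a^{-j}$, or ends with $a^{-j}$. Given its length, $X$ is uniform on a sphere, so these exceptions have probability at most $2\cdot3^{-j}+o(1)$. Hence $r_2\cdot(1-2\cdot3^{-j})\le1/2$ for every $j$.
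\end{exampl}

\section{Extension rates are preserved by lifting}

Let $G$ act transitively on $M$. Fix $o\in M$, put $\pi(g)=go$, and let $L$ be the stabilizer of $o$. Choose a map $\gamma:M\to G$ with $\pi\circ\gamma=\mathrm{id}$. Choose a symmetric probability measure of full support on $L$, and let $m_n\in\meas(L)$ be the corresponding measures from Theorem \ref{thm: reiter}. Define a random section of $\pi$ by
\[
\sigma_n(x)=\gamma(x)Y_x,\qquad x\in M,
\]
where the $Y_x$ are independent with law $m_n$.

\begin{prop}\label{prop: descent}
Let $\lambda_n$ be $G$-invariant probability measures on $\pord(M)\times\ord(G)$. Let $\lambda'_n$ be the law of $(\omega,\sigma_n^*{\prec})$, where $(\omega,\prec)\sim\lambda_n$ is independent of $\sigma_n$. Then every weak limit point of $(\lambda'_n)$ is a $G$-invariant measure on $\pord(M)\times\ord(M)$.
\end{prop}

\begin{proof}
Consider a set $C=A\times\{x_1\prec\dots\prec x_k\}$, where $A\subset\pord(M)$ is clopen and the $x_i\in M$ are distinct. The indicators of such sets span the locally constant functions. So it suffices to show that $\lambda'_n(gC)-\lambda'_n(C)\to0$ for each $g\in G$.

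Write $g\gamma(x_i)=h_il_i$, where $h_i=\gamma(gx_i)$ and $l_i\in L$. Let $Y_1,\dots,Y_k$ have law $m_n$ and be independent of each other and of $(\omega,\prec)\sim\lambda_n$. Then
\begin{align*}
\lambda'_n(gC)&=\Prb(\omega\in gA,\ h_1Y_1\prec\dots\prec h_kY_k),\\
\lambda'_n(C)&=\Prb(\omega\in gA,\ h_1l_1Y_1\prec\dots\prec h_kl_kY_k),
\end{align*}
where the second line uses the invariance of $\lambda_n$. Condition on $(\omega,\prec)$ and apply Lemma \ref{lem: replace}. The difference is at most
\[
2\sum_{i=1}^k\E\,d_\prec(h_il_im_n,h_im_n)=2\sum_{i=1}^k\E\,d_\prec(l_im_n,m_n).
\]
The restriction of $\prec$ to $L$ is a total IRO on the group $L$. Its law depends on $n$, but the convergence in Theorem \ref{thm: reiter} is uniform, so the sum tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lift}]
The map $\omega\mapsto\pi^*\omega$ is equivariant, continuous and injective. A coupling $\lambda$ of $\pi^*\nu$ can thus be regarded as an invariant measure on $\pord(M)\times\ord(G)$ with first marginal $\nu$. Suppose that it satisfies \eqref{eq: rate}, and apply Proposition \ref{prop: descent} with $\lambda_n=\lambda$. Every section of $\pi$ takes chains of $\omega$ to chains of $\pi^*\omega$, so each $\lambda_n'$ satisfies \eqref{eq: rate} with the same $t$. By Lemma \ref{lem: closed}, so does any limit point, and a limit point is a coupling of $\nu$. Hence $r_k(\nu)\ge r_k(\pi^*\nu)$.

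Conversely, take a coupling of $\nu$. Order $G$ by comparing images under $\pi$ in the total order on $M$, and break ties with an independent uniform order. This is a coupling of $\pi^*\nu$. Chains of $\pi^*\omega$ project to chains of $\omega$, so $r_k(\pi^*\nu)\ge r_k(\nu)$.
\end{proof}

\section{The free group attains the lowest rates}\label{sec: free}

Let $U$ be the Fra\"iss\'e limit of the finite partial orders. It is a countable partially ordered set into which every finite one embeds, and every isomorphism between two of its finite subsets extends to an automorphism. Choose an extension for each of these countably many isomorphisms. This defines an action on $U$ of the free group $F$ of countably infinite rank, in which every isomorphism between finite subsets is realized by a group element. In particular, the action is transitive.

The next lemma is a special case of \cite[Theorem 1.2]{JT22}; the analogous statement for the random graph is in \cite{AKL14}. We include a short proof.

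\begin{lem}\label{lem: unique}
The only $F$-invariant random total order on $U$ is the uniform order.
\end{lem}

\begin{proof}
Let $\prec$ be such an order, and let $q_1,\dots,q_k\in U$ be distinct. For $N\ge k$, choose disjoint antichains $A_1,\dots,A_k,C\subset U$ of size $N$ such that
\begin{itemize}
\item for $i\ne j$, each point of $A_i$ is related to each point of $A_j$ as $q_i$ is related to $q_j$;
\item the points of $C$ are incomparable with the points of every $A_i$.
\end{itemize}
Let $\alpha_i$ and $\beta$ be the uniform measures on $A_i$ and $C$, and let $S$ be the set of $\prec$-increasing $k$-tuples.

For any choice of $a_i\in A_i$, the map $q_i\mapsto a_i$ is realized by an element of $F$. Therefore
\[
\Prb(q_1\prec\dots\prec q_k)=\E\,(\alpha_1\otimes\dots\otimes\alpha_k)(S).
\]
The set $A_i\cup C$ is an antichain, so all its permutations are realized in $F$, and the restriction of $\prec$ to it is uniform. Thus $d_\prec(\alpha_i,\beta)$ is distributed as the Kolmogorov distance between the empirical measures of two independent uniform samples of size $N$ from $[0,1]$. By the Glivenko--Cantelli theorem its expectation tends to $0$ as $N\to\infty$. Since $\beta^{\otimes k}(S)=\binom Nk/N^k\to1/k!$, Lemma \ref{lem: replace} gives $\Prb(q_1\prec\dots\prec q_k)=1/k!$.
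\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: free}]
First let $G=F$. Let $\pi:F\to U$ be an orbit map, and let $\sqsubset$ be the pullback of the order of $U$. It is left-invariant. Regard $Q$ as a subset of $U$, and let $\tau_n$ be the law of the restriction of $\sigma_n$ to $Q$. This measure is concentrated on embeddings $Q\to(F,\sqsubset)$.

We claim that for $f\sim\tau_n$ the law of $f^*{\prec}$ tends to the uniform measure, uniformly over total IROs $\prec$ on $F$. Otherwise there are total IROs $\prec_n$ such that, along a subsequence, the law of $\sigma_n^*{\prec_n}$ restricted to $Q$ stays away from the uniform measure. Apply Proposition \ref{prop: descent}, with the order of $U$ as the first coordinate. A limit point along this subsequence gives an $F$-invariant random total order on $U$ that is not uniform, contrary to Lemma \ref{lem: unique}.

Choose $n$ for which the error is at most $\varepsilon/2$. Then let $\tau$ be $\tau_n$ conditioned on a finite set of measure at least $1-\varepsilon/2$.

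In general, $G$ contains $F_2$ and hence a copy of $F$. Let
\[
P=\{w\in F:e\sqsubset w\},
\]
and order $G$ by $g\sqsubset h$ iff $g^{-1}h\in P$. This order restricts to the previous one on $F$, and every total IRO on $G$ restricts to a total IRO on $F$. So the same $\tau$ works.
\end{proof}

\section{Deterministic orders without free subgroups}

Let $N=\bigoplus_H\Z$, with basis $(\delta_v)_{v\in H}$, and write $1_T=\sum_{v\in T}\delta_v$ for a finite set $T\subset H$. The group $\Z\wr H=N\rtimes H$ acts transitively on $N$: the subgroup $N$ acts by translations, and $h\delta_v=\delta_{hv}$ for $h\in H$.

Assume that $H$ is non-amenable. By Kesten's theorem \cite{Kes59}, after passing to a convolution power, there is a finitely supported symmetric $p\in\meas(H)$ whose convolution operator on $\ell^2(H)$ has norm less than $1/2$. Testing this operator on an indicator function gives
\begin{equation}\label{eq: kesten}
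\sum_{u\in A}p(u^{-1}A)<|A|/2\qquad\text{for every finite non-empty }A\subset H.
\end{equation}
Let $C\subset N$ be the semigroup generated by all the $\delta_v$ and by the elements
\begin{equation}\label{eq: generators}
1_T-n\delta_v,\qquad\text{where }v\in H,\quad n\ge1,\quad T\text{ is finite},\quad p(v^{-1}T)\ge1/2.
\end{equation}

\begin{lem}
The semigroup $C$ is $H$-invariant and does not contain $0$.
\end{lem}

\begin{proof}
The set of generators is $H$-invariant. Take a non-empty sum of generators, and let $A$ consist of all the points $v$ and all the points of the sets $T$ that occur in its terms. By \eqref{eq: kesten} there is $u\in A$ with $p(u^{-1}A)<1/2$. This point cannot play the role of $v$ in a term of type \eqref{eq: generators}. So every term is non-negative at $u$, and at least one is positive there.
\end{proof}

Consequently, $x\sqsubset y$ iff $y-x\in C$ defines a $\Z\wr H$-invariant partial order on $N$.

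To study its extensions we compare the growth of the order in different directions, as in \cite{W94,GLM24}. Suppose that $\prec$ is a translation-invariant random total order on $N$ such that almost surely $x\prec x+\delta_v$ for all $x$ and $v$. Define initial segments
\[
K_v(x)=\{y: y\prec x+n\delta_v\text{ for some }n\ge1\}.
\]
They satisfy $x\in K_v(x)=K_v(x+\delta_v)$, and $K_v(x)\subset K_v(y)$ whenever $x\le y$ coordinatewise.

\begin{lem}\label{lem: max}
Let $T\subset H$ be finite. Almost surely, if $K_s(0)\subset K_e(0)$ for all $s\in T$, then $1_T\in K_e(0)$.
\end{lem}

\begin{proof}
Write $K=K_e$. We repeatedly use that if an event is contained in one of its translates, then the two coincide up to a null set. There are only countably many events involved, so we ignore null sets.

The event $\{y+\delta_e\in K(x)\}=\{y+\delta_e\in K(x+\delta_e)\}$ is a translate of $\{y\in K(x)\}$ and is contained in it. Hence the two coincide, and by iteration
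\begin{equation}\label{eq: absorb}
y\in K(x)\quad\Longrightarrow\quad K(y)\subset K(x).
\end{equation}

For $s\in T$, let $B_s(x)$ be the event that $K(x+n\delta_s)=K(x)$ for all $n\ge0$. Clearly $B_s(x-\delta_s)\subset B_s(x)$, so these events coincide. In particular $K(x-\delta_s)=K(x)$ on $B_s(x)$. Put $B(x)=\bigcap_{s\in T}B_s(x)$. On this event, for $r,s\in T$ and $n\ge0$,
\[
K(x)=K(x-\delta_r)\subset K(x-\delta_r+n\delta_s)\subset K(x+n\delta_s)=K(x).
\]
Thus $B(x)\subset B(x-\delta_r)$, and these events coincide as well. So on $B(0)$, the event $B(x)$ holds for all $x$ in the subgroup generated by $\{\delta_r:r\in T\}$. Adding the vectors $\delta_r$ one at a time, we get $K(1_T)=K(0)$ on $B(0)$.

Now suppose that $K_s(0)\subset K(0)$ for all $s\in T$. Then $n\delta_s\in K(0)$ for all $n\ge0$. By \eqref{eq: absorb} and monotonicity, $B(0)$ holds. Therefore $1_T\in K(1_T)=K(0)$.
\end{proof}

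\begin{proof}[Proof of Theorem \ref{thm: wreath}]
If $H$ is amenable, then so is $\Z\wr H$, and Theorem \ref{thm: amenable} applies. Let $H$ be non-amenable. The pullback of $\sqsubset$ by an orbit map is a left-invariant partial order on $\Z\wr H$. By Theorem \ref{thm: lift}, it is enough to show that $\sqsubset$ has no extension on $N$.

Suppose that $\prec$ is one. Any two initial segments are nested, and $H$ fixes $0$. So for every $s\in H$,
\begin{multline*}
\Prb(K_s(0)\subset K_e(0))+\Prb(K_{s^{-1}}(0)\subset K_e(0))\\
=\Prb(K_s(0)\subset K_e(0))+\Prb(K_e(0)\subset K_s(0))\ge1.
\end{multline*}
As $p$ is symmetric, the expected $p$-measure of $\{s:K_s(0)\subset K_e(0)\}$ is at least $1/2$. Hence there is a subset $T$ of the support of $p$ with $p(T)\ge1/2$ such that, with positive probability, $K_s(0)\subset K_e(0)$ for all $s\in T$. By Lemma \ref{lem: max}, with positive probability $1_T\prec n\delta_e$ for some $n$. But $n\delta_e\sqsubset1_T$ by \eqref{eq: generators}, a contradiction.
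\end{proof}

\section{Non-amenable groups and equivalence relations}\label{sec: equiv}

In this section $F$ is the free group of countably infinite rank, regarded as a subgroup of $F_2$. Its order $\sqsubset$ and the positive semigroup $P$ are those of Section \ref{sec: free}. The strategy of transferring an order along a measurable free subgroup is due to Alpeev \cite{A22}.

\begin{theor}[Gaboriau--Lyons \cite{GL09}]\label{thm: GL}
If $G$ is a countable non-amenable group, then $[0,1]^G$ with the product Lebesgue measure carries an essentially free pmp action of $F_2$, almost every orbit of which lies in an orbit of the Bernoulli action of $G$.
\end{theor}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $(X,\mu)$ be an invariant conull subset of $[0,1]^G$ on which $G$ and $F$ act freely and every $F$-orbit lies in a $G$-orbit. Define $c(w,x)\in G$ by $w^{-1}x=c(w,x)^{-1}x$. Then
\begin{equation}\label{eq: cocycle}
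c(uw,x)=c(u,x)\,c(w,u^{-1}x).
\end{equation}
Order $X$ by declaring $y$ to be less than $w^{-1}y$ for all $y\in X$ and $w\in P$. Let $\omega_x\in\pord(G)$ be the pullback of this order by $g\mapsto g^{-1}x$. The map $x\mapsto\omega_x$ is $G$-equivariant, so its law $\nu$ is an IRO and a factor of the Bernoulli action. For every $x$, the map $c(\cdot,x)$ embeds $(F,\sqsubset)$ into $(G,\omega_x)$.

Given $Q$ and $\varepsilon$, take the measure $\tau$ on embeddings $Q\to F$ from Theorem \ref{thm: free}. Let $f_0\sim\tau$ and $x\sim\mu$ be independent, and put $f=c(\cdot,x)\circ f_0$. Define $\tau_\omega$ to be the conditional law of $f$ given $\omega_x=\omega$. Property (1) is clear.

Let $\lambda$ be a coupling of $\nu$. The relatively independent joining of $\mu$ and $\lambda$ over $\nu$ is a $G$-invariant measure $\tilde\lambda$ on $X\times\ord(G)$. Under it, $(\omega_x,\prec)$ has law $\lambda$, and $x$ and $\prec$ are conditionally independent given $\omega_x$. So if $f_0$ is independent of $(x,\prec)\sim\tilde\lambda$, the triple $(\omega_x,\prec,f)$ has the law described in (2).

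Put $\Theta(x,\prec)=c(\cdot,x)^*{\prec}\in\ord(F)$. For $u\in F$, the map
\[
S_u(x,\prec)=\bigl(u^{-1}x,\ c(u,x)^{-1}{\prec}\bigr)
\]
is a bijection that acts piecewise by elements of $G$, so it preserves $\tilde\lambda$. By \eqref{eq: cocycle}, $\Theta\circ S_u=u^{-1}\Theta$. Hence the law of $\Theta$ is a total IRO on $F$. Since $f^*{\prec}=f_0^*\Theta$, property (2) follows from Theorem \ref{thm: free}.

Finally, let $Q$ be a chain of $k$ elements. If $\lambda$ satisfies \eqref{eq: rate}, then by (1) the order $f^*{\prec}$ agrees with $Q$ with probability at least $t$. By (2), $t\le1/k!+\varepsilon$. As $\varepsilon$ is arbitrary, $r_k(\nu)=1/k!$.
\end{proof}

Now let $E$ be a countable Borel equivalence relation on a standard probability space $(X,\mu)$. We assume that it is \emph{nonsingular}, that is, saturations of null sets are null. It is \emph{amenable} if there are measurable families $\zeta_i(x)\in\meas([x]_E)$ with $\|\zeta_i(x)-\zeta_i(x')\|_1\to0$ for a.e.\ $x$ and all $x'\in[x]_E$.

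Following \cite{A22}, an \emph{IRO on $E$} is a measurable family $\eta_x\in\meas(\pord([x]_E))$ that is constant on almost every class. Measurability is understood through a Borel enumeration of the classes. A \emph{coupling} is a measurable family $\lambda_x\in\meas(\pord([x]_E)\times\ord([x]_E))$ that is constant on almost every class and has first marginals $\eta_x$. Extensions and the rates $r_k$ are defined by imposing the earlier conditions on almost every class.

The \emph{Bernoulli extension} of a pmp relation $E$ is defined on the space of pairs $(x,b)$ with $b\in[0,1]^{[x]_E}$, where $b$ has the product Lebesgue law given $x$. Two pairs $(x,b)$ and $(x',b')$ are equivalent if $xEx'$ and $b=b'$.

\begin{theor}[Bowen--Hoff--Ioana \cite{BHI18}]\label{thm: BHI}
The Bernoulli extension of an ergodic non-amenable pmp relation contains almost every orbit of some essentially free pmp action of $F_2$.
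\end{theor}

We need a version without ergodicity.

\begin{lem}\label{lem: nonergodic}
The Bernoulli extension of any non-amenable pmp relation has a Borel subset of positive measure that carries a free measure preserving action of $F_2$ whose orbits lie in equivalence classes.
\end{lem}

\begin{proof}
Let $\mu=\int\mu_z\,dz$ be the ergodic decomposition of the relation, and let $\tilde\mu_z$ be the corresponding measures on the Bernoulli extension. Fix a countable group $\Gamma$ of Borel automorphisms that generates the extension, and a countable algebra that generates its Borel sets. Enumerate as $(\varphi_j)$ the finitely-valued maps to $\Gamma$ that are measurable for this algebra. For $a\in\N^\N$, put $T_a(y)=\gamma y$ if $\varphi_{a(j)}(y)=\gamma$ for all large $j$, and $T_a(y)=y$ if there is no such $\gamma$. This map is Borel in $(a,y)$. By the Borel--Cantelli lemma, every element of the full group for $\tilde\mu_z$ agrees a.e.\ with some $T_a$.

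Consider the tuples $(z,a_1,a_2,a_3,a_4)$ such that, $\tilde\mu_z$-a.e., the maps $T_{a_3},T_{a_4}$ are inverse to $T_{a_1},T_{a_2}$ and these maps define a free action of $F_2$. They form a Borel set. Its projection to the first coordinate is analytic, and by Theorem \ref{thm: BHI} it contains every non-amenable component. The projection has positive measure, because a relation is amenable when almost all its ergodic components are. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke95} we can choose the $a_i$ measurably in $z$. Gluing the resulting actions and discarding a null set proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: equiv}]
Suppose that $E$ is amenable, and let $\eta$ be an IRO. Extend each partial order on $[x]_E$ to a total one by deciding the pairs one by one along a Borel enumeration. This gives a measurable family $\lambda^0_x$ with all the properties of an extension, except that it need not be constant on classes. The averages
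\[
\lambda^i_x=\sum_{y\in[x]_E}\zeta_i(x)(y)\,\lambda_y^0
\]
have the same properties, and $\|\lambda^i_x-\lambda^i_{x'}\|\to0$ for a.e.\ $x$ and all $x'\in[x]_E$. A weak-$*$ limit point in the space of bounded measurable families of measures is an extension of $\eta$.

Now suppose that $E$ is not amenable. We first produce a non-amenable pmp relation. Let $D$ be the Radon--Nikodym cocycle, so that $\mu(TA)=\int_AD(x,Tx)\,d\mu(x)$ for partial Borel bijections $T$ with graph in $E$. On $X'=X\times[0,1)$ define a relation $E'$: the points $(x,\theta)$ and $(x',\theta')$ are equivalent if $xEx'$ and the number
\[
n=\theta'-\theta+\log D(x,x')
\]
is an integer. Then $n$ is a $\Z$-valued cocycle on $E'$. For the probability measure $\mu'$ proportional to $e^\theta\,d\theta\,d\mu$, the Radon--Nikodym cocycle of $E'$ is $e^n$. So the kernel $E_0$ of $n$ preserves $\mu'$.

The relation $E_0$ is not amenable. Otherwise the skew product of $E'$ by $n$ on $X'\times\Z$ would be amenable, since its restriction to each level is $E_0$. Projecting its almost invariant measures to $X'$ and averaging over slowly growing intervals of $\Z$ would show that $E'$ is amenable. Averaging over $\theta$ would then show that $E$ is amenable.

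Let $Y$ be the space of triples $(x,\theta,b)$ with $(x,\theta)\in X'$ and $b\in[0,1]^{[x]_E}$. Let $R$ be the relation on $Y$ that keeps $b$ fixed and moves $(x,\theta)$ within its $E'$-class. The projection $Y\to X$ maps each $R$-class bijectively onto an $E$-class. Let $\kappa_x$ be the product Lebesgue measure on the fiber over $x$. For $xEx'$, the bijection between the two fibers given by $R$ takes $\kappa_x$ to $\kappa_{x'}$, because it rotates $\theta$ and fixes $b$.

Let $m$ be the measure on $Y$ under which $(x,\theta)\sim\mu'$ and $b$ has the product Lebesgue law. It is equivalent to $\int\kappa_x\,d\mu(x)$, and it is preserved by the subrelation of $R$ lying over $E_0$. Restricting $b$ to the $E_0$-class of $(x,\theta)$ maps this subrelation onto the Bernoulli extension of $E_0$, preserving measure and bijectively on classes. So the action from Lemma \ref{lem: nonergodic} lifts to $Y$. We obtain a free $m$-preserving action of $F$ on a set $Y_0\subset Y$ of positive measure, with orbits inside $R$-classes.

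Order $Y$ by declaring $y$ to be less than $w^{-1}y$ for $y\in Y_0$ and $w\in P$. For $y$ over $x$, let $\omega_y$ be the resulting order on $[y]_R$, transported to $[x]_E$. Let $\eta_x$ be the law of $\omega_y$ under $\kappa_x$. Then $\eta$ is an IRO on $E$.

Let $\lambda$ be a coupling of $\eta$ that satisfies \eqref{eq: rate}. For $y$ over $x$, let $\lambda^y$ be the conditional law under $\lambda_x$ of the total order, given that the partial order equals $\omega_y$. We regard $\lambda^y$ as a measure on $\ord([y]_R)$. By the essential uniqueness of conditional laws, $\lambda^y$ is constant on almost every $R$-class. By \eqref{eq: rate}, for a.e.\ $y$ it respects each $k$-element chain in $[y]_R$ with probability at least $t$.

For $y\in Y_0$, pull $\lambda^y$ back to $F$ by the map $w\mapsto w^{-1}y$. Replacing $y$ with $u^{-1}y$ translates this pullback by $u^{-1}$. Its average over $Y_0$ with respect to the normalized measure $m$ is therefore a total IRO on $F$. This IRO respects each $k$-element chain of $\sqsubset$ with probability at least $t$, so $t\le1/k!$ by Theorem \ref{thm: free}. An independent uniform order on each class gives the reverse inequality for $r_k(\eta)$.
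\end{proof}

\end{document}
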